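\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb,bm,booktabs,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\setenumerate[1]{label=\textup{(\alph*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\OO{\mathcal O}
\DeclareMathOperator\lcm{lcm}
\DeclareMathOperator\Proj{Proj}
\DeclareMathOperator\Spec{Spec}

\title{Very ampleness and projective normality\\ on weighted projective spaces}
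\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a very ample line bundle on a weighted projective space need not be projectively normal. This answers questions of Muller--Paemurru and Adeyemo--Bunnett--Levic\'an. In fact, the two properties can be given arbitrary thresholds $\mu\leq\nu$: there is a Gorenstein weighted projective space, with a weight equal to~$1$, on which the $k$th power of the ample generator of the Picard group is very ample exactly for $k\geq\mu$ and projectively normal exactly for $k\geq\nu$. We also bound $\nu$ in terms of $\mu$ and the dimension, for both weighted projective spaces and weighted blowups, and we show that the bound is asymptotically sharp for the former. The main tool is a construction that turns bin packing problems into weight vectors.
\end{abstract}

\tableofcontents

\section{Introduction}

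Throughout, $Q$ denotes a nonzero commutative ring.

\subsection{Graded polynomial rings}

Let $\bm w=(w_1,\ldots,w_n)$ be a vector of $n\geq2$ positive integers with least common multiple $d=d_{\bm w}$. Grade $P_{\bm w}:=Q[x_1,\ldots,x_n]$ by giving $x_i$ the degree~$w_i$. We write $\PP(\bm w):=\Proj P_{\bm w}$, and $P_{\bm w}^{(r)}$ for the $r$th Veronese subring. The vector $\bm w$ is \emph{well-formed} if any $n-1$ of its entries have greatest common divisor~$1$.

If $Q$ is a field and $\bm w$ is well-formed, then the ample line bundles on $\PP(\bm w)$ are the sheaves $\OO(kd)$ with $k\geq1$. Such a line bundle gives a projectively normal embedding precisely when $P_{\bm w}^{(kd)}$ is generated in degree~$1$. This holds for all $k\geq\max(1,n-2)$ by \cite{EW91,BGT97}. For smaller $k$, even very ampleness can fail, the classical example being $\OO(30)$ on $\PP(1,6,10,15)$ (\cite[Remark~2.6]{Del75}).

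Muller and Paemurru \cite{MP25}, and independently Adeyemo, Bunnett and Levic\'an \cite{ABL25}, showed that the bound $n-2$ is sharp. The paper \cite{MP25} also settles all weight vectors with entries below~$42$. In each of these cases, very ampleness and generation in degree~$1$ turn out to be equivalent.

\begin{question}[{\cite[Question~1.5]{MP25}, \cite[Section~2.3]{ABL25}}]\label{que:main}
Does very ampleness of $\OO_{\PP(\bm w)}(kd)$ imply that $P_{\bm w}^{(kd)}$ is generated in degree~$1$?
\end{question}

The paper \cite{ABL25} singles out the case where one of the weights is~$1$, which corresponds to the rectangular simplices of Bruns and Gubeladze \cite{BG99}. The following was known.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item By Ogata \cite{Oga05}, the answer is positive for $n\leq4$. Moreover, if $\OO(d)$ is very ample, then $P_{\bm w}^{(kd)}$ is generated in degree~$1$ for all $k\geq(n-1)/2$.
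\item The answer is negative for \emph{fake} weighted projective spaces: the third dilate of the $7$-dimensional simplex of \cite[Example~2.3]{CHHH14} is very ample and not normal.
\item Laso\'n and Micha\l ek \cite{LM17} found very ample polytopes with arbitrarily many non-normal dilates. These polytopes are not simplices.
\end{enumerate}

Our main result answers Question~\ref{que:main} in the negative, including in the rectangular case.

\begin{theorem}[Section~\ref{sec:prescribing}]\label{thm:main}
Let $\mu\leq\nu$ and $g$ be positive integers. Then, there is a well-formed vector $\bm w$ with $w_1=1$ and $\sum_i w_i=d_{\bm w}$ such that, for every positive integer~$k$,
\begin{enumerate}
\item $\OO_{\PP(\bm w)}(kd_{\bm w})$ is very ample if and only if $k\geq\mu$,
\item $P_{\bm w}^{(kd_{\bm w})}$ is generated in degree~$1$ if and only if either $k\geq\nu$, or $k\geq\mu$ and $g\mid k$.
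\end{enumerate}
\end{theorem}

Over a field, the equality $\sum_iw_i=d$ means that $\OO(d)$ is the anticanonical sheaf. Taking $g=\nu$ shows that $\mu\leq\nu$ is the only relation between the two thresholds:

\begin{corollary}
Let $\mu\leq\nu$ be positive integers. Over every field, there is a Gorenstein weighted projective space $X$ such that, for $k\geq1$, the divisor $-kK_X$ is very ample if and only if $k\geq\mu$, and gives a projectively normal embedding if and only if $k\geq\nu$.
\end{corollary}

In particular, there are very ample reflexive rectangular simplices whose first $\nu-1$ dilates are all non-normal. Taking $\mu=1$ and $1<g<\nu-1$ instead shows that projective normality of $\OO(kd)$ is not monotone in~$k$.

The same examples give a negative answer to parts (a) and (c) of \cite[Question~3.8]{MP25}, which ask whether the two properties survive appending the weight~$d$.

\begin{corollary}[Section~\ref{sec:prescribing}]\label{cor:append}
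There is a well-formed vector $\bm w$ such that $P_{\bm w}^{(2d)}$ is generated in degree~$1$, while $\OO(2d)$ is not very ample on $\PP(w_1,\ldots,w_n,d)$.
\end{corollary}

\subsection{Bin packing}

We deduce Theorem~\ref{thm:main} from a family of weight vectors for which both properties can be described exactly. Below, a \emph{list} is a finite multiset of nonnegative integers, in which zero entries are ignored.

\begin{definition}
Let $\bm a=(a_0,\ldots,a_t)$ be a vector of positive integers and let $\Sigma$ be a finite set of positive integers. A list is \textbf{$(\bm a,\Sigma)$-admissible} if it consists of integers $b_0,\ldots,b_t$ with $0\leq b_j\leq a_j$, together with any number of copies of each element of~$\Sigma$.
\end{definition}

\begin{theorem}[Section~\ref{sec:packing}]\label{thm:packing}
Assume that $\Sigma$ contains $1$, and contains $a_j$ and $a_j+1$ for all $j\in\{1,\ldots,t\}$. Let $L:=\lcm(\Sigma)$. Then, there is a well-formed vector $\bm w$ of length $a_0+3t+|\Sigma|+2$ with $w_1=1$ and
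\begin{equation}\label{eqn:sum}
\sum_iw_i\leq\Bigl(t+1+\sum_{s\in\Sigma}s\Bigr)\frac{d_{\bm w}}{L}
\end{equation}
such that, for every positive integer~$k$,
\begin{enumerate}
\item $\OO_{\PP(\bm w)}(kd_{\bm w})$ is very ample if and only if for every $s\in\Sigma$, every $(\bm a,\Sigma)$-admissible list with sum divisible by $s$ can be partitioned into lists whose sums are divisible by $s$ and at most~$kL$,
\item $P_{\bm w}^{(kd_{\bm w})}$ is generated in degree~$1$ if and only if every $(\bm a,\Sigma)$-admissible list with sum divisible by $kL$ can be partitioned into lists with sum~$kL$.
\end{enumerate}
\end{theorem}

\begin{example}\label{exa:linear}
Let $k\equiv1\pmod3$ be positive. Take $\Sigma=\{1,4,5\}$ and $\bm a=(1,4,\ldots,4)$ with $t=(40k-1)/3$. Then, $L=20$ and $\bm w$ has length $40k+5$.

A minimal nonempty list with sum divisible by $s$ has at most $s$ entries. For $s=5$, such a list contains a $5$ only if that is its sole entry. So, for each $s\in\Sigma$, the minimal admissible lists have sum at most~$20$, and $\OO(d)$ is very ample. On the other hand, the list of $t$ threes and a single one has sum~$40k$. None of its sublists has sum $20k\equiv2\pmod 3$. Therefore, $P_{\bm w}^{(kd)}$ is not generated in degree~$1$. In particular, Ogata's bound $(n-1)/2$ has the right order of growth.
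\end{example}

\subsection{Sharp upper bound}

Next, we determine how far apart the two thresholds can be in a given dimension. The upper bound also applies to the Rees ring $R_{\bm w}:=\bigoplus_{r\geq0}I_r$, where $I_r\subseteq Q[x_1,\ldots,x_n]$ is spanned by the monomials of weighted degree at least~$r$. The scheme $\Proj R_{\bm w}$ is the weighted blowup of~$\mathbb A^n_Q$.

\begin{theorem}[Section~\ref{sec:sharp}]\label{thm:upper}
Let $S$ be $P_{\bm w}$ or $R_{\bm w}$. Let $\mu\leq k$ be positive integers and let $j:=\lfloor k/\mu\rfloor$. If $\OO_{\Proj S}(\mu d)$ is very ample over $\Spec S_0$ and
\[
n-1\leq\frac{2j+1}{j+1}\,k,
\]
then $S^{(kd)}$ is generated in degree~$1$.
\end{theorem}

For weighted projective spaces, every one of the constants $\frac32,\frac53,\frac74,\ldots$ is optimal. More precisely, the bound on the dimension is sharp up to a factor of $1+O(1/\mu)$:

\begin{theorem}[Section~\ref{sec:sharp}]\label{thm:sharp}
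Let $k$ be a positive integer.
\begin{enumerate}
\item Let $2\leq\mu\leq k$ and $j:=\lfloor k/\mu\rfloor$. There is a well-formed $\bm w$ with
\[
n-1\leq\frac{2j+1}{j+1}\,k+6j+2
\]
such that $\OO(\mu d)$ is very ample and $P_{\bm w}^{(k'd)}$ is not generated in degree~$1$ for some $k'\geq k$.
\item Let $k\geq3$. The least dimension of a well-formed $\PP(\bm w)$ such that $\OO(kd)$ is very ample and $P_{\bm w}^{(kd)}$ is not generated in degree~$1$ is at least $\lfloor3k/2\rfloor+1$ and at most $\lfloor3k/2\rfloor+7$.
\end{enumerate}
\end{theorem}

Example~\ref{exa:twelve} gives an explicit counterexample to Question~\ref{que:main} with twelve weights.

\begin{remark}
Theorem~\ref{thm:upper} with $\mu=k$ answers the analogue of Question~\ref{que:main} for Rees rings (\cite[Question~1.20]{MP25}) positively when $3k\geq2(n-1)$. We do not settle that question for smaller~$k$. Nor do we determine the least $n$ for which Question~\ref{que:main} has a negative answer; it lies between $5$ and~$12$.
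\end{remark}

\subsection{Overview of the paper}

Section~\ref{sec:relating} restates both properties in terms of monoids. Section~\ref{sec:blocks} constructs weight vectors with irreducible monomials of prescribed degrees. In Section~\ref{sec:sharp}, we prove the upper bound and combine these vectors to show that it is sharp. In Section~\ref{sec:packing}, we show how to add one irreducible monomial at a time while keeping a weight equal to~$1$, which proves Theorem~\ref{thm:packing}. In Section~\ref{sec:prescribing}, we solve the packing problem that gives Theorem~\ref{thm:main}.

\begin{remark}
We use several ideas from earlier work. The link between integer decomposition and bin packing is classical, see \cite{Mar85}. The congruence obstruction in Example~\ref{exa:linear} is of the same kind as the parity obstruction in \cite[Example~2.3]{CHHH14}. The weight vectors of Section~\ref{sec:blocks} are of the type studied in \cite[Section~8]{MP25} and \cite{ABL25}, and Lemma~\ref{lem:all sizes} adapts the recursion in \cite[Lemma~8.5]{MP25}. The choice $p\equiv1\pmod N$ in Section~\ref{sec:packing} is related to the periodicity theorem \cite[Theorem~1.6]{BG99}.

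The constant $\frac32$ appears in a theorem of Song, Wen and Zhu on simplices with long edges (\cite[Theorem~1.5]{SWZ26}). Their proof also divides the generators at a vertex into two groups, and it essentially contains the case $j=1$, $S=P_{\bm w}$ of Theorem~\ref{thm:upper}. For $\mu=1$ and $S=P_{\bm w}$, Ogata's bound is slightly better than ours.
\end{remark}

\section{Relating monoids to rings and very ampleness}\label{sec:relating}

Let $\bm c\in\Z_{\geq1}^n$ and let $N$ be a positive integer. We use the following notation.

\begin{center}
\begin{tabular}{ll}
\toprule
$\bm e_i$ & The $i$th standard basis vector.\\
$\bm z\preceq\bm u$ & $z_i\leq u_i$ for all $i$.\\
Weight of $\bm u$ & The scalar product $\bm c\cdot\bm u$.\\
$M_{\bm c}(N)$ & The monoid of all $\bm u\in\Z_{\geq0}^n$ with weight divisible by $N$.\\
Size of $\bm u\in M_{\bm c}(N)$ & The integer $\bm c\cdot\bm u/N$.\\
Divisor of $\bm u\in M_{\bm c}(N)$ & An element $\bm z\in M_{\bm c}(N)$ with $\bm z\preceq\bm u$.\\
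\bottomrule
\end{tabular}
\end{center}

If $\bm z$ is a divisor of $\bm u$, then so is $\bm u-\bm z$. A nonzero element is \emph{irreducible} if its only divisors are $\bm 0$ and itself. The next lemma is standard; compare \cite[Section~2]{MP25}.

\begin{lemma}\label{lem:criteria}
Let $k$ be a positive integer.
\begin{enumerate}
\item $P_{\bm w}^{(kd)}$ is generated in degree~$1$ if and only if $M_{\bm w}(kd)$ is generated by elements of weight~$kd$.
\item $\OO_{\PP(\bm w)}(kd)$ is very ample if and only if, for every~$i$, the monoid $M_{\bm w}(w_i)$ is generated by elements of weight at most~$kd$.
\item If $w_i\mid N$ and $M_{\bm w}(N)$ is generated by elements of weight at most~$kd$, then so is $M_{\bm w}(w_i)$.
\end{enumerate}
In particular, generation in degree~$1$ implies very ampleness, and neither property changes when a weight is repeated.
\end{lemma}

\begin{proof}
(a) The ring $P_{\bm w}^{(kd)}$ is the monoid algebra of $M_{\bm w}(kd)$.

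(b) The global sections of $\OO(kd)$ are the polynomials of weighted degree~$kd$. The sections $x_i^{kd/w_i}$ have affine nonvanishing loci $D_+(x_i)$, which cover $\PP(\bm w)$. So, $\OO(kd)$ is very ample if and only if, for every $i$, the coordinate ring of $D_+(x_i)$ is generated by the global sections divided by $x_i^{kd/w_i}$. This ring has as a basis the monomials $\bm x^{\bm u}/x_i^{\bm w\cdot\bm u/w_i}$ with $\bm u\in M_{\bm w}(w_i)$ and $u_i=0$. Such a monomial comes from a global section exactly when $\bm w\cdot\bm u\leq kd$. It remains to note that $M_{\bm w}(w_i)$ is the direct sum of its submonoid $\{u_i=0\}$ and $\Z_{\geq0}\bm e_i$, and that $w_i\leq kd$.

(c) Given $\bm u\in M_{\bm w}(w_i)$, choose $m\geq0$ with $\bm u+m\bm e_i\in M_{\bm w}(N)$ and write this vector as a sum of elements of weight at most~$kd$. Set the $i$th coordinate of each summand to zero and add $u_i$ copies of~$\bm e_i$.

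Finally, (c) with $N=kd$ shows that generation in degree~$1$ implies very ampleness. The conditions in (a) and (b) are statements about partitioning lists with entries in the set $\{w_1,\ldots,w_n\}$, so they depend only on this set.
\end{proof}

\section{Blocks}\label{sec:blocks}

\begin{definition}
Let $a\geq1$ and let $p_1,\ldots,p_{a+1}$ be pairwise coprime integers greater than~$1$ with product~$N$. Put
\[
\bm c=(c_0,\ldots,c_{a+1}):=(1,N/p_1,\ldots,N/p_{a+1}).
\]
We call $(\bm c,N)$ an \textbf{$a$-block}. An element $\bm y\in M_{\bm c}(N)$ is \textbf{rigid} if there is a set $J\subseteq\{1,\ldots,a+1\}$ containing~$1$ such that $y_i<p_i$ for $i\in J$, $y_i=0$ for all other $i\geq1$, and $y_0=N/\prod_{i\in J}p_i$.
\end{definition}

\begin{lemma}\label{lem:block}
Let $(\bm c,N)$ be an $a$-block.
\begin{enumerate}
\item Every element of $M_{\bm c}(N)$ is a sum of elements of size~$1$ and one element of size at most~$a$.
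\item Let $\bm y$ be rigid and let $m\geq0$. Every divisor of $\bm y+mp_1\bm e_1$ equals $m'p_1\bm e_1$ or $\bm y+m'p_1\bm e_1$ for some $m'\in\{0,\ldots,m\}$. In particular, $\bm y$ is irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $\bm u$ has no divisor of size~$1$. Then, $u_i<p_i$ for all $i\geq1$. Also $u_0+c_1u_1<N$, since otherwise $(N-c_1u_1)\bm e_0+u_1\bm e_1$ would be a divisor of size~$1$. Hence the size of $\bm u$ is less than $a+1$.

(b) Let $\bm z$ be a divisor. The integer $y_0$ divides $N$ and each $c_i$ with $i\in J$, so it divides~$z_0$. Thus $z_0\in\{0,y_0\}$. Passing to the complementary divisor if necessary, we may assume that $z_0=0$. Reducing the weight of $\bm z$ modulo $p_i$ now gives $p_i\mid z_i$ for all $i\geq1$. Since $z_i<p_i$ for $i\geq2$, the vector $\bm z$ is a multiple of~$p_1\bm e_1$.
\end{proof}

\begin{lemma}\label{lem:all sizes}
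Let $a\geq1$ and $K\geq2$ be integers. There is an $a$-block $(\bm c,N)$ with $\gcd(N,K)=1$ and $\sum_ic_i\leq N$ that has a rigid element of each size $b\in\{1,\ldots,a\}$.
\end{lemma}

\begin{proof}
Put $N_0:=1$. For $i\in\{1,\ldots,a\}$, define $p_i:=KN_{i-1}+1$ and $N_i:=N_{i-1}p_i$. Let $p_{a+1}:=KN_a-1$. The $p_i$ are pairwise coprime and coprime to~$K$. Since $K/p_i=1/N_{i-1}-1/N_i$ for $i\leq a$, we have
\begin{equation}\label{eqn:telescope}
\sum_{i=1}^b\frac K{p_i}=1-\frac1{N_b}\qquad(1\leq b\leq a).
\end{equation}
In particular, $\sum_ic_i/N<\frac1{15}+\frac12+\frac15<1$.

Given $b$, take $J=\{1,\ldots,b\}\cup\{a+1\}$ and define $\bm y$ by
\[
y_0:=\frac{N_a}{N_b},\qquad y_i:=p_i-K\quad(1\leq i\leq b),\qquad y_{a+1}:=p_{a+1}-\frac{p_{a+1}+1}{N_b},
\]
with all other coordinates zero. These are integers, and $0\leq y_i<p_i$ for $i\in J$. By~\eqref{eqn:telescope},
\[
\frac{\bm c\cdot\bm y}N=\frac1{N_bp_{a+1}}+\Bigl(b-1+\frac1{N_b}\Bigr)+\Bigl(1-\frac1{N_b}-\frac1{N_bp_{a+1}}\Bigr)=b.
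\]
So, $\bm y$ is rigid of size~$b$.
\end{proof}

\section{Sharp upper bound}\label{sec:sharp}

\subsection{Proof of the bound}

We pack two bins by placing the largest items first, as in Graham's scheduling rule \cite{Gra69}.

\begin{lemma}\label{lem:two bins}
Let $\mu\leq k$ be positive integers and let $j:=\lfloor k/\mu\rfloor$. Any finite collection of real numbers in $(0,\mu]$ with sum at most $\frac{2j+1}{j+1}k$ can be divided into two groups, each with sum at most~$k$.
\end{lemma}

\begin{proof}
Go through the numbers in nonincreasing order, putting each into a group that has room for it. Suppose that a number $h$ fits into neither group, and let $\ell$ and $\ell'$ be the two sums at that moment. Since $\ell+h>k\geq j\mu$, the first group has at least $j$ members, so $\ell\geq jh$. Adding $j\ell>j(k-h)$ gives $(j+1)\ell>jk$. The total is therefore at least $\ell+(\ell'+h)>\frac{j}{j+1}k+k$, a contradiction.
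\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Write $q_i:=d/w_i$ and $\deg\bm u:=\bm w\cdot\bm u/d=\sum_iu_i/q_i$. Let $m\geq2$ and let $\bm u\in\Z_{\geq0}^n$ have degree $mk+\varepsilon$, where $\varepsilon=0$ if $S=P_{\bm w}$ and $0\leq\varepsilon<1$ if $S=R_{\bm w}$. The corresponding monomials generate $S_{mkd}$ as an $S_0$-module. So, by induction on $m$, it suffices to find $\bm z\in\Z_{\geq0}^n$ with $\bm z\preceq\bm u$ and $k\leq\deg\bm z\leq k+\varepsilon$.

Let $r_l\in\{0,\ldots,q_l-1\}$ be the remainder of $u_l$ modulo $q_l$. Since $\deg\bm r<n\leq2k$, there is an index $i$ with $u_i\geq r_i+q_i$. Put $\bm r':=\bm r-r_i\bm e_i$, so that $\deg\bm r'<n-1$.

The coordinate ring of the $i$th standard chart of $\Proj S$ has as a basis the Laurent monomials $\bm x^{\bm b}x_i^{-hq_i}$, where $\bm b\in\Z_{\geq0}^n$, $b_i=0$ and $h\in\frac1{q_i}\Z$. Here $h=\deg\bm b$ if $S=P_{\bm w}$, and $h\leq\deg\bm b$ if $S=R_{\bm w}$. The monomials of $S_{\mu d}$ divided by $x_i^{\mu q_i}$ are those with $h\leq\mu$, and these include the monomials of~$S_0$. As in Lemma~\ref{lem:criteria}(b), very ampleness implies that they generate the ring. Since $\deg\bm r-\varepsilon$ is an integer, the pair $(\bm r',\deg\bm r'-\varepsilon)$ defines a monomial of the chart. Hence
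\[
(\bm r',\,\deg\bm r'-\varepsilon)=\sum_l(\bm b_l,h_l),\qquad h_l\in\tfrac1{q_i}\Z,\quad h_l\leq\min(\mu,\deg\bm b_l).
\]
The positive $h_l$ have sum at most $\deg\bm r'<n-1$. By Lemma~\ref{lem:two bins}, we can collect the summands into two pairs $(\bm b',h')$ and $(\bm b'',h'')$ with $h',h''\leq k$. The numbers $\varepsilon':=\deg\bm b'-h'$ and $\varepsilon'':=\deg\bm b''-h''$ are nonnegative with sum~$\varepsilon$. Define
\[
\bm z':=\bm b'+(\lceil h'\rceil-h')q_i\bm e_i,\qquad \bm z'':=\bm b''+(\lceil h''\rceil-h'')q_i\bm e_i.
\]
These nonnegative integer vectors have degrees $\lceil h'\rceil+\varepsilon'$ and $\lceil h''\rceil+\varepsilon''$.

The vectors $\bm z'+\bm z''$ and $\bm r$ agree outside the $i$th coordinate, and their degrees differ by an integer. So, $z_i'+z_i''\equiv r_i\pmod{q_i}$. As $z_i'+z_i''<2q_i$, we find $z_i'+z_i''\leq r_i+q_i\leq u_i$. It follows that $\bm u-\bm z'-\bm z''$ is a sum of vectors of the form $q_l\bm e_l$, each of degree~$1$. Their number is
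\[
mk-\lceil h'\rceil-\lceil h''\rceil\geq k-\lceil h'\rceil\geq0.
\]
Adding $k-\lceil h'\rceil$ of them to $\bm z'$ gives the required vector~$\bm z$.
\end{proof}

\subsection{Sharpness}

\begin{proposition}\label{prop:join}
Let $a_1,\ldots,a_t$ be positive integers. There is a well-formed vector $\bm w$ of length $\sum_l(a_l+2)$ with the following properties.
\begin{enumerate}
\item $\OO(kd)$ is very ample for all $k\geq\max_la_l$.
\item If $\sum_la_l\leq2k$ and the $a_l$ cannot be divided into two groups with sums at most~$k$, then $P_{\bm w}^{(kd)}$ is not generated in degree~$1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:all sizes}, we can choose $a_l$-blocks $(\bm c^l,N_l)$ with $N_1,\ldots,N_t$ pairwise coprime, each having a rigid element $\bm y^l$ of size~$a_l$. Put $d:=N_1\cdots N_t$ and
\[
\bm w:=\Bigl(\frac d{N_1}\bm c^1,\ldots,\frac d{N_t}\bm c^t\Bigr).
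\]
The integers $d/w_i$ have no common prime factor, so $d_{\bm w}=d$. A prime factor of $d$ divides some $p_i$ of some block~$l$, and it then divides neither of the weights $d/N_l$ and $d/p_i$. Hence $\bm w$ is well-formed. By the Chinese remainder theorem,
\[
M_{\bm w}(d)=M_{\bm c^1}(N_1)\times\cdots\times M_{\bm c^t}(N_t),
\]
and the size of an element is the sum of the sizes of its components.

Part (a) now follows from Lemma~\ref{lem:block}(a) and Lemma~\ref{lem:criteria}(b),(c). For (b), add $2k-\sum_la_l$ copies of the element $p_1\bm e_1$ of the first block to $(\bm y^1,\ldots,\bm y^t)$. The result has size~$2k$. If it were a sum of two elements of size~$k$, then by Lemma~\ref{lem:block}(b), each $\bm y^l$ would lie entirely in one of the two summands. This would divide the $a_l$ into two groups with sums at most~$k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(a) Let $a:=\lfloor k/(j+1)\rfloor+1$ and $k':=(j+1)a-1\geq k$. Since $j+1\leq j\mu\leq k<(j+1)\mu$, we have $2\leq a\leq\mu$. Apply Proposition~\ref{prop:join} to $2j+1$ copies of~$a$. Their sum is $2k'+2-a\leq2k'$. Whenever they are divided into two groups, one group has sum at least $(j+1)a>k'$. Finally,
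\[
n-1=(2j+1)(a+2)-1\leq\frac{2j+1}{j+1}\,k+6j+2.
\]

(b) The lower bound is Theorem~\ref{thm:upper} with $\mu=k$. For the upper bound, apply Proposition~\ref{prop:join} to $\lfloor\frac{k+1}2\rfloor$, $\lceil\frac{k+1}2\rceil$, $\lceil\frac{k+1}2\rceil$. Each of these numbers is at most $k$, and any two have sum greater than~$k$. Their total is $\lfloor3k/2\rfloor+2$, which is at most $2k$ for $k\geq3$.
\end{proof}

\begin{example}\label{exa:twelve}
Let $d:=30\cdot1309\cdot7163$ and $w_i:=d/q_i$, where
\[
\bm q:=(30,2,3,5,\ \ 1309,7,11,17,\ \ 7163,13,19,29).
\]
This vector consists of three $2$-blocks. Each has a rigid element of size~$2$, because
\[
\frac1{30}+\frac12+\frac23+\frac45=\frac1{1309}+\frac47+\frac6{11}+\frac{15}{17}=\frac1{7163}+\frac5{13}+\frac{13}{19}+\frac{27}{29}=2.
\]
By the proof of Proposition~\ref{prop:join}, $\OO(3d)$ is very ample, but the monomial of weighted degree $6d$ with exponents $(1,1,2,4,1,4,6,15,1,5,13,27)$ has no factor of weighted degree~$3d$.
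\end{example}

\section{Realising bin packing problems}\label{sec:packing}

The product decomposition in Proposition~\ref{prop:join} is lost when a weight~$1$ is appended, since that variable completes every monomial to an element of the monoid. We therefore enlarge the weight vector differently. At each step, we add three variables in such a way that every relevant monomial in them factors into two kinds of pieces. One piece lies in a two-dimensional monoid that we can describe. The others behave like copies of the old variable of weight~$1$.

In this section, $\Sigma$ is a fixed finite set of positive integers containing~$1$.

\begin{definition}\label{def:model}
Let $\bm c$ be a well-formed vector with an entry equal to~$1$, and let $N\geq2$. The pair $(\bm c,N)$ is a \textbf{model} of $\bm a=(a_0,\ldots,a_t)$ if it has the following properties.
\begin{enumerate}[label=\textup{(M\arabic*)},leftmargin=*]
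\item Every element of $M_{\bm c}(N)$ is a sum of elements whose sizes form an $(\bm a,\Sigma)$-admissible list.
\item For every $(\bm a,\Sigma)$-admissible list, there is an element $\bm u\in M_{\bm c}(N)$ such that, whenever $\bm u=\bm u^1+\ldots+\bm u^r$ in $M_{\bm c}(N)$, the list can be partitioned into $r$ lists whose sums are the sizes of $\bm u^1,\ldots,\bm u^r$.
\item Each $sN$ with $s\in\Sigma$ is an entry of $\bm c$, and each entry of $\bm c$ divides one of these.
\item $\sum_ic_i\leq(t+1+\sum_{s\in\Sigma}s)N$.
\end{enumerate}
\end{definition}

The case $r=1$ of (M2) says that the size of $\bm u$ is the sum of the list.

\subsection{Three new variables}

For the next two lemmas, let $a\geq1$ and $N\geq2$ be integers and put
\[
p:=a(a+1)N+1.
\]

\begin{lemma}\label{lem:two variables}
The monoid $G:=M_{(a,a+1)}(p)$ has the following properties.
\begin{enumerate}
\item It has an irreducible element of each size $b\in\{1,\ldots,a\}$.
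\item Each of its elements is a sum of elements with sizes in $\{1,a,a+1\}$ and one element of size at most~$a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The vector $\bm g_b:=(a+1-b,\;b(aN+1)-a)$ has weight $bp$. If $(z,z')\in G$ has size $b'\in\{1,\ldots,b-1\}$, then reducing its weight modulo $a+1$ gives $z\equiv-b'$. Thus $z\geq a+1-b'>a+1-b$, and $(z,z')$ is not a divisor of~$\bm g_b$.

(b) It suffices to show that an element $(z,z')$ of size at least $a+2$ has a divisor of size $1$, $a$ or $a+1$. The elements $(p,0)$ and $(0,p)$ have sizes $a$ and $a+1$, so we may assume that $z,z'<p$. Then, $az+(a+1)z'\geq(a+2)p$ forces both $az>p$ and $(a+1)z'>p$. Since $\bm g_1$ has weight $p$, it is a divisor of $(z,z')$.
\end{proof}

\begin{lemma}\label{lem:three variables}
Every element $(x,z,z')$ of $M_{(1,\,aN,\,(a+1)N)}(p)$ is a sum of elements of weight~$p$ and one element $(0,\bm g)$ with $\bm g\in G$.
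\end{lemma}

\begin{proof}
We use induction on~$x$. If $x=0$, then $(z,z')\in G$, because $p$ is coprime to~$N$. Let $x\geq1$. If $z\geq a+1$ or $z'\geq a$, then we subtract $(1,a+1,0)$ or $(1,0,a)$, both of which have weight~$p$. Otherwise, $aNz<p$ and $(a+1)Nz'<p$. Let $mp$ be the weight of $(x,z,z')$. If $m=1$, there is nothing to prove. If $m\geq2$, then
\[
(x,z,z')=(p-aNz,\,z,\,0)+(p-(a+1)Nz',\,0,\,z')+(m-2)(p,0,0).\qedhere
\]
\end{proof}

\subsection{Constructing models}

\begin{proposition}\label{prop:step}
Let $(\bm c,N)$ be a model of $(a_0,\ldots,a_t)$, let $a,a+1\in\Sigma$ and let $p:=a(a+1)N+1$. Then,
\[
\bm c':=(p\bm c,\;1,\;aN,\;(a+1)N),\qquad N':=pN
\]
is a model of $(a_0,\ldots,a_t,a)$.
\end{proposition}

\begin{proof}
The vector $\bm c'$ has the three pairwise coprime entries $p$, $1$ and $aN$, so it is well-formed. Property (M3) holds because $a,a+1\in\Sigma$. Property (M4) follows from $1+(2a+1)N\leq pN$.

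(M1) Let $(\bm u,x,z,z')\in M_{\bm c'}(N')$. Reducing its weight modulo $p$ shows that Lemma~\ref{lem:three variables} applies, so
\[
(x,z,z')=(0,\bm g)+\bm\tau_1+\ldots+\bm\tau_m,
\]
where $\bm g\in G$ and each $\bm\tau_l$ has weight~$p$. The vector $(\bm0,0,\bm g)$ lies in $M_{\bm c'}(N')$, where its size equals the size of $\bm g$ in~$G$. By Lemma~\ref{lem:two variables}(b), it is a sum of elements with sizes in $\Sigma$ and one element of size at most~$a$.

The remaining vector $(\bm u,\bm\tau_1+\ldots+\bm\tau_m)$ has weight $p(\bm c\cdot\bm u+m)$, so $N$ divides $\bm c\cdot\bm u+m$. Choose $i$ with $c_i=1$. Then, $\bm u+m\bm e_i$ lies in $M_{\bm c}(N)$, and is therefore a sum of elements whose sizes form an admissible list for $(a_0,\ldots,a_t)$. These summands contain $u_i+m$ copies of $\bm e_i$ altogether. Replace $m$ of the copies by $\bm\tau_1,\ldots,\bm\tau_m$. With respect to~$\bm c'$, the vector $\bm e_i$ and each $\bm\tau_l$ have the same weight~$p$. So, we obtain a decomposition of $(\bm u,\bm\tau_1+\ldots+\bm\tau_m)$ in $M_{\bm c'}(N')$ with the same sizes. Together with the decomposition of $\bm g$, this proves (M1).

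(M2) An element $(\bm u,0,z,z')$ lies in $M_{\bm c'}(N')$ if and only if $(z,z')\in G$ and $\bm u\in M_{\bm c}(N)$, and its size is then the sum of the two sizes. An admissible list for $(a_0,\ldots,a_t,a)$ consists of an admissible list for $(a_0,\ldots,a_t)$ and an entry $b\leq a$. Let $\bm u$ be given by (M2) for the former. Let $\bm g\in G$ be irreducible of size~$b$, or zero if $b=0$. In a decomposition of $(\bm u,0,\bm g)$, every summand has $x=0$. The decomposition thus consists of a decomposition of $\bm u$ in $M_{\bm c}(N)$, with all of $\bm g$ added to one summand. This gives the required partition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
Take an $a_0$-block $(\bm c,N)$ from Lemma~\ref{lem:all sizes} and append the entries $sN$ for $s\in\Sigma$. The resulting vector is well-formed, and its monoid is $M_{\bm c}(N)\times\Z_{\geq0}^\Sigma$. By Lemmas~\ref{lem:block} and~\ref{lem:all sizes}, it is a model of $(a_0)$. Applying Proposition~\ref{prop:step} with $a=a_1,\ldots,a_t$ in turn gives a model of $\bm a$ of the stated length. We denote it by $(\bm w,N)$ and reorder it so that $w_1=1$.

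By (M3), we have $d_{\bm w}=LN$. So, \eqref{eqn:sum} is (M4). For every positive integer~$s$, the monoid $M_{\bm w}(sN)$ consists of the elements of $M_{\bm w}(N)$ with size divisible by~$s$. We claim that it is generated by elements of weight at most $kLN$ if and only if every admissible list with sum divisible by $s$ can be partitioned into lists whose sums are divisible by $s$ and at most~$kL$. Indeed, if such partitions exist, then we can use them to group the summands given by (M1). Conversely, decomposing the element given by (M2) yields a partition of the list.

By (M3) and Lemma~\ref{lem:criteria}(b),(c), the sheaf $\OO(kd_{\bm w})$ is very ample if and only if this condition holds for all $s\in\Sigma$. This proves~(a). Part (b) is the case $s=kL$, by Lemma~\ref{lem:criteria}(a).
\end{proof}

\section{Prescribing the thresholds}\label{sec:prescribing}

Fix positive integers $\mu\leq\nu$ and $g$. We choose a packing problem with one large entry, which determines~$\mu$, and many small entries, whose total determines~$\nu$.

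\begin{lemma}\label{lem:parameters}
There is an integer $a\geq4\nu$ such that, writing $e:=a+1$,
\begin{enumerate}
\item $L:=\lcm(1,\ldots,e)/g$ is an integer divisible by $ae$, and $L\geq4e^3$,
\item every prime $\ell\mid g$ has a power $b_\ell$ with $\bigl(1-\frac1{4\nu}\bigr)a\leq b_\ell\leq a$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $g=1$, then every large $a$ works. Let $g>1$. By Dirichlet's theorem on simultaneous approximation, there are arbitrarily large $T$ for which all the numbers $T/\log\ell$ with $\ell\mid g$ prime are arbitrarily close to integers. This gives arbitrarily large powers $b_\ell$ whose ratios are arbitrarily close to~$1$. Let $a$ be the least integer with $a\geq\max_\ell b_\ell$ and $a\equiv g\pmod{g^2}$. We may then assume that (b) holds, that $a\geq\max(4\nu,g^2)$, and that $\lcm(1,\ldots,e)\geq4ge^3$.

We have $gae=g^2\cdot(a/g)\cdot e$. The three factors are pairwise coprime and at most~$e$, so $gae$ divides $\lcm(1,\ldots,e)$.
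\end{proof}

Since $\ell b_\ell\geq\frac32a>e$, the number $b_\ell$ is the largest power of $\ell$ dividing $gL$.

Let $\Sigma$ be the set of divisors of $L$ that are at most~$e$. It contains $1$, $a$, $a+1$ and every prime power dividing $L$, so $\lcm(\Sigma)=L$. Put
\[
a_0:=(\mu-1)L+1,\qquad \bm a:=(a_0,\underbrace{a,\ldots,a}_{t}),
\]
where $t\geq1$ is the unique integer with
\begin{equation}\label{eqn:total}
\bigl(2\nu-\tfrac12\bigr)L\leq a_0+ta<\bigl(2\nu-\tfrac12\bigr)L+a.
\end{equation}
For every prime $\ell\mid g$, using $L\geq8\nu$, we find
\begin{equation}\label{eqn:capacity}
a_0+tb_\ell\geq\bigl(1-\tfrac1{4\nu}\bigr)\bigl(2\nu-\tfrac12\bigr)L\geq(2\nu-1)L+1.
\end{equation}
From now on, \emph{admissible} means $(\bm a,\Sigma)$-admissible. Sublists of admissible lists are admissible.

\begin{lemma}\label{lem:zero sum}
Let $1\leq s\leq e$. Every admissible list with sum divisible by $s$ can be partitioned into lists with sums divisible by~$s$, of which the first (possibly empty) has sum at most $\mu L$ and all the others have sum at most~$e^2$.
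\end{lemma}

\begin{proof}
All entries other than $b_0$ are at most~$e$. Among any $s$ integers, some nonempty subcollection has sum divisible by~$s$. Remove such subcollections from the entries other than $b_0$ until fewer than $s$ of them remain. What is left, including $b_0$, has sum divisible by $s$ and at most $a_0+e^2\leq\mu L$.
\end{proof}

\begin{proposition}\label{prop:threshold}
Let $k\geq\mu$. Every admissible list with sum divisible by $kL$ can be partitioned into lists with sum $kL$ if and only if $k\geq\nu$ or $g\mid k$.
\end{proposition}

\begin{proof}
``$\Longleftarrow$''. Consider an admissible list with sum $mkL$, where $m\geq2$. By induction on $m$, it suffices to find a sublist with sum~$kL$.

First, we find a divisor $s\leq e$ of $kL$ such that the entries equal to $s$ have total at least~$e^2$. By the pigeonhole principle, it is enough to show that the entries which are at most $e$ and divide $kL$ have total at least~$e^3$. There are two cases.
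\begin{itemize}
\item If $k\geq\nu$, then by \eqref{eqn:total}, the entries lying in $\Sigma$ have total at least $2\nu L-(a_0+ta)>L/2-a\geq e^3$.
\item If $g\mid k$, then all of $1,\ldots,e$ divide $kL$, and the entries other than $b_0$ have total at least $2kL-a_0\geq L\geq e^3$.
\end{itemize}

Set aside all entries equal to $s$, and partition the rest by Lemma~\ref{lem:zero sum}. Start with the first part, whose sum is at most $\mu L\leq kL$. Add the other parts one at a time, stopping when the next part would take the sum above $kL$ or when no part is left. The shortfall from $kL$ is a multiple of~$s$. In the former case it is less than~$e^2$, and in the latter case all unused entries equal~$s$. Either way, entries equal to $s$ make up the shortfall.

``$\Longrightarrow$''. Suppose that $k<\nu$ and $g\nmid k$. Choose a prime $\ell$ that occurs to a higher power in $g$ than in~$k$. Then, $b:=b_\ell$ does not divide~$kL$. Consider the list consisting of
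\begin{itemize}
\item one entry $b\lfloor a_0/b\rfloor$,
\item $r:=\lfloor2kL/b\rfloor-\lfloor a_0/b\rfloor\geq0$ entries equal to~$b$,
\item one entry equal to the remainder of $2kL$ modulo~$b$.
\end{itemize}
Its sum is $2kL$. By \eqref{eqn:capacity}, we have $a_0+tb\geq2kL+2b$, so $r\leq(2kL-a_0)/b+1\leq t-1$. The list is therefore admissible. The sum of any sublist is congruent to $0$ or $2kL$ modulo~$b$, and neither is congruent to~$kL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\bm w$ be the vector given by Theorem~\ref{thm:packing} for $(\bm a,\Sigma)$. If $k\geq\mu$, then $\OO(kd)$ is very ample by Lemma~\ref{lem:zero sum}. If $k<\mu$, then the list with the single entry $a_0>kL$ violates the condition in Theorem~\ref{thm:packing}(a) for $s=1$. In that case, $\OO(kd)$ is not very ample, and so $P_{\bm w}^{(kd)}$ is not generated in degree~$1$. Together with Proposition~\ref{prop:threshold}, this proves (a) and~(b).

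It remains to arrange that $\sum_iw_i=d$. By \eqref{eqn:total} and $a\geq4\nu$, we have $t\leq L/2+1$. Hence
\[
t+1+\sum_{s\in\Sigma}s\leq\frac L2+2+e^2\leq L,
\]
and \eqref{eqn:sum} gives $\sum_iw_i\leq d$. Append $d-\sum_iw_i$ further weights equal to~$1$. The vector stays well-formed, and by Lemma~\ref{lem:criteria}, properties (a) and (b) are unaffected.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:append}]
Take $\mu=1$, $\nu=2$ and $g=3$ above, and let $(\bm w,N)$ be the model from the proof of Theorem~\ref{thm:packing}. Then, $P_{\bm w}^{(2d)}$ is generated in degree~$1$. The power $b:=b_3$ divides $3L$, but divides neither $L$ nor~$2L$. Since $a_0=1$, inequality \eqref{eqn:capacity} gives $tb\geq3L$. So, the list of $3L/b$ entries equal to $b$ is admissible, and it has no sublist with sum $L$ or~$2L$. By (M2), the monoid $M_{\bm w}(d)$ has an irreducible element $\bm u$ of weight~$3d$.

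Let $\bm w':=(w_1,\ldots,w_n,d)$. The element $(\bm u,0)$ is irreducible in $M_{\bm w'}(d)$, and $d$ is now one of the weights. By Lemma~\ref{lem:criteria}(b), the sheaf $\OO_{\PP(\bm w')}(2d)$ is not very ample.
\end{proof}

\begin{thebibliography}{CHHH14}

\bibitem[ABL25]{ABL25}
P.~Adeyemo, D.~Bunnett and F.~Levic\'an-Santib\'a\~nez, \emph{Embeddings of weighted projective spaces}, preprint, 2025, arXiv:2510.05076.

\bibitem[BG99]{BG99}
W.~Bruns and J.~Gubeladze, \emph{Rectangular simplicial semigroups}, Commutative algebra, algebraic geometry, and computational methods (Hanoi, 1996), Springer, 1999, 201--213.

\bibitem[BGT97]{BGT97}
W.~Bruns, J.~Gubeladze and N.~V. Trung, \emph{Normal polytopes, triangulations, and Koszul algebras}, J. Reine Angew. Math. \textbf{485} (1997), 123--160.

\bibitem[CHHH14]{CHHH14}
D.~A. Cox, C.~Haase, T.~Hibi and A.~Higashitani, \emph{Integer decomposition property of dilated polytopes}, Electron. J. Combin. \textbf{21} (2014), no.~4, arXiv:1211.5755.

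\bibitem[Del75]{Del75}
C.~Delorme, \emph{Espaces projectifs anisotropes}, Bull. Soc. Math. France \textbf{103} (1975), 203--223.

\bibitem[EW91]{EW91}
G.~Ewald and U.~Wessels, \emph{On the ampleness of invertible sheaves in complete projective toric varieties}, Results Math. \textbf{19} (1991), 275--278.

\bibitem[Gra69]{Gra69}
R.~L. Graham, \emph{Bounds on multiprocessing timing anomalies}, SIAM J. Appl. Math. \textbf{17} (1969), 416--429.

\bibitem[LM17]{LM17}
M.~Laso\'n and M.~Micha\l ek, \emph{Non-normal very ample polytopes -- constructions and examples}, Exp. Math. \textbf{26} (2017), 130--137, arXiv:1406.4070.

\bibitem[Mar85]{Mar85}
O.~Marcotte, \emph{The cutting stock problem and integer rounding}, Math. Programming \textbf{33} (1985), 82--92.

\bibitem[MP25]{MP25}
S.~Muller and E.~Paemurru, \emph{Very ample line bundles on weighted projective spaces and weighted blowups}, preprint, 2025, arXiv:2510.03036 (version of 6~August 2026).

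\bibitem[Oga05]{Oga05}
S.~Ogata, \emph{$k$-normality of weighted projective spaces}, Kodai Math. J. \textbf{28} (2005), 519--524.

\bibitem[SWZ26]{SWZ26}
L.~Song, H.~Wen and Z.~Zhu, \emph{The integral closedness of lattice simplices with large lattice length}, preprint, 2026, arXiv:2606.16348.

\end{thebibliography}
\end{document}
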